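\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\cor}{cor}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\title{The period-index problem for Abelian varieties over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Over a local field, the period and the index of a curve of genus one coincide, by theorems of Lichtenbaum and Milne. We prove that the index of a torsor of period $P$ under an Abelian variety of dimension $g$ divides $wP^g$, where $w$ is the order of the wild monodromy group. No polarisation is involved, and the exponent $g$ is optimal. In particular, the sharp bound $P^g$ holds for all tamely ramified Abelian varieties, and hence for all Abelian varieties once the residue characteristic exceeds $2g+1$. The main step identifies the index, in the case of good reduction, with that of a division algebra at the generic point of the reduction of the dual Abelian variety.
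\end{abstract}

\tableofcontents

\section{Introduction}

Fix a complete discretely valued field $K$ whose residue field $k$ is \emph{finite or algebraically closed}, and put $p:=\mathrm{char}\,k$. Let $A$ be an Abelian variety of dimension $g\geq1$ over $K$, and let $X$ be an $A$-torsor. The \emph{period} $P(X)$ is the order of the class of $X$ in $H^1(K,A)$. The \emph{index} $I(X)$ is the greatest common divisor of the degrees of the closed points of $X$. Over any field one has
$$P(X)\mid I(X)\mid P(X)^{2g},$$
and the exponent $2g$ cannot be lowered in that generality \cite{LT}. Over our fields, however, $I(X)=P(X)$ when $g=1$, by the work of Lichtenbaum \cite{Li} and Milne \cite{MiWC}. In higher dimension the index can be as large as $P(X)^g$ (see \cite{Ge} and \cite[Theorem 1]{ClII}). The local period-index problem thus comes down to two questions:
\begin{itemize}
\item[(i)] Is there a constant $c(g)$ such that $I(X)$ divides $c(g)P(X)^g$ for all $A$ and $X$?
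\item[(ii)] Does $I(X)$ divide $P(X)^g$?
\end{itemize}
The principal earlier results are the following:
\begin{itemize}
\item If $A$ has good reduction and $p\nmid P(X)$, then $I(X)=P(X)$, by Lang--Tate \cite{LT}.
\item If $A$ is uniformised by a split torus, then $I(X)\mid P(X)^g$, by Gerritzen \cite{Ge}.
\item If $K$ is $p$-adic, $A$ is \emph{principally polarised}, and $P(X)$ is odd, then $X$ is split by an extension of degree at most $g!\,P(X)^g$, by Clark \cite[Theorem 2]{ClII}. There are variants for even periods and for fields with trivial Brauer group. In \cite{ClIV}, Clark treats general perfect residue fields, again using a principal polarisation and allowing a constant which depends on $g$.
\end{itemize}
Clark's zero-cycles are self-intersections of a divisor. This accounts for the factor $g!$, and for an arbitrary polarisation it also introduces the degree of the polarisation, which is not bounded in terms of $g$. The case of good reduction and period $p$ is singled out for further study in \cite[Section 9]{ClII}.

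We shall answer Question (i) in general, and Question (ii) in the absence of wild ramification. Let $w(A)$ be the order of the image of the wild inertia group in $\mathrm{GL}(T_\ell A)$, for a prime $\ell\neq p$. This number does not depend on $\ell$ \cite[Expos\'e IX]{SGA7}. It is a power of $p$ which divides $|\mathrm{GL}_{2g}(\mathbf{F}_\ell)|$ for all odd $\ell\neq p$. Hence it is bounded in terms of $g$, and it equals $1$ if $p>2g+1$. If $p=0$, we put $w(A)=1$.

\begin{theorem}\label{main}
For every Abelian variety $A$ of dimension $g$ over $K$ and every $A$-torsor $X$, we have
$$I(X)\mid w(A)\,P(X)^g.$$
The factor $w(A)$ may be omitted if $p\nmid P(X)$. In particular, $I(X)\mid P(X)^g$ whenever $A$ is tamely ramified (for instance, if it has semiabelian reduction), and for every $A$ if $p>2g+1$.
\end{theorem}

The proof is completed in Subsection \ref{final}. The bound $P(X)^g$ is attained already in the case of good reduction (Section \ref{examples}). We do \emph{not} know whether the factor $w(A)$ is ever needed. Thus Question (ii) remains open when $g\geq2$, $p\leq 2g+1$, $p\mid P(X)$, and $A$ is wildly ramified.

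Theorem \ref{main} has the following consequences:
\begin{itemize}
\item Let $k$ be finite. By Tate duality, every continuous character of $A(K)$ of order $n$ vanishes on the norm groups of a family of finite extensions whose degrees have greatest common divisor dividing $w(A)n^g$. This is an analogue for $A$ of the existence theorem of local class field theory.
\item If $A$ has good reduction, then the special fibre of the regular model of $X$ in Proposition \ref{model} has multiplicity dividing $P(X)^g$. This includes the wild multiple fibres.
\end{itemize}

Let us describe the method. In the case of good reduction, we start from the regular models of Liu--Lorenzini--Raynaud \cite{LLR}, which were first applied to this problem in \cite{ClIV}. We pair $X$ with the generic point of the dual Abelian variety. The result is a Brauer class $\alpha$ over a complete field whose residue field has $p$-rank $g$, and we show that $\alpha$ has the same index as $X$. Such classes can be studied by means of Kato's filtration \cite{Ka,BK}, as was done by Parimala--Suresh \cite{PS} and Bhaskhar--Haase \cite{BH}. A general class of order $p$ over such a field can have index $p^{g+1}$ \cite{BH}. Our class is split by an extension of $K$, and we use this to write it as a sum of only $g$ symbols. The remaining cases are treated by rigid uniformisation, following Gerritzen's idea of first trivialising the contribution of the lattice.

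For a finite extension $L$ of $K$, we write $\Gamma_L$ for its absolute Galois group. When a prime $\ell$ has been fixed and $\eta$ is a Galois cohomology class over $L$, we denote by $\nu(\eta)$ the least $\ell$-adic valuation of the degree of a finite separable extension of $L$ which kills $\eta$. In bounding $\nu(\eta)$ from above, we are free to replace $L$ by a separable extension of degree prime to $\ell$.

\section{Good reduction}

In this section, $A$ is the generic fibre of an Abelian scheme $\mathscr{A}$ over $\Og_K$, and $\pi$ is a uniformiser of $K$.

\subsection{Homogeneous models}

\begin{proposition}\label{model}
The torsor $X$ has a regular proper flat model $\mathscr{X}$ over $\Og_K$, on which $\mathscr{A}$ acts, with the following properties.
\begin{itemize}
\item[(i)] The special fibre is $mV$, where $V$ is a torsor under $\mathscr{A}_k/H$ for a finite subgroup scheme $H$ of order $m$.
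\item[(ii)] We have $I(X)=m$, and $X$ has a point over a separable totally ramified extension of degree $m$.
\end{itemize}
Moreover, $I(X)$ does not change on passing to the completed maximal unramified extension of $K$.
\end{proposition}

\begin{proof}
By \cite[Proposition 8.1]{LLR}, there is a regular proper flat model $\mathscr{X}$ with an action of $\mathscr{A}$, extending that of $A$, such that $\mathscr{A}\times\mathscr{X}\to\mathscr{X}\times\mathscr{X}$ is surjective. As $k$ is perfect, the reduced special fibre $V$ is then a torsor under $\mathscr{A}_k/H$ for some finite $H$. Let $m$ be its multiplicity.

There is a point $v\in V(k)$, by Lang's theorem if $k$ is finite. Lift a regular system of parameters of $V$ at $v$ to $\Og_{\mathscr{X},v}$. The quotient by these lifts is a discrete valuation ring in which a local equation of $V$ is a uniformiser. It is therefore the ring of integers of a totally ramified extension $L/K$ of degree $m$. Conversely, pulling back $mV$ shows that every finite extension over which $X$ has a point has ramification index divisible by $m$. Hence $I(X)=m$. The same reasoning applies to the base change of $\mathscr{X}$ to the completed strict Henselisation, which gives the last claim.

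The action defines a finite morphism $\mathscr{A}\times\Spec\Og_L\to\mathscr{X}$ of degree $m$. It is flat because both schemes are regular. The preimage of $V$ is the reduced scheme $\mathscr{A}_k$, so the orbit map $\mathscr{A}_k\to V$ has degree $m$. Thus $H$ has order $m$.

Finally, write $L=K[x]/(f)$ with $f$ Eisenstein. The Weil restriction of $X$ along the universal monic polynomial of degree $m$ is smooth over $\mathbf{A}^m_K$. So $X$ has a point over $K[x]/(f')$ for all $f'$ close to $f$, and we may choose $f'$ to be separable and Eisenstein.
\end{proof}

\subsection{A Brauer class attached to a torsor}

Assume that $k$ is algebraically closed. Let $\mathscr{B}$ be the dual Abelian scheme of $\mathscr{A}$, and let $\Og_F$ be the completed local ring of $\mathscr{B}$ at the generic point of its special fibre. This is a discrete valuation ring with uniformiser $\pi$, field of fractions $F$, and residue field $\kappa:=k(\mathscr{B}_k)$. By the Barsotti--Weil formula, the tautological point of $\mathscr{B}(\Og_F)$ corresponds to an extension of commutative group schemes
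$$0\to\Gm\to\mathscr{G}\to\mathscr{A}_{\Og_F}\to0.$$
Let $\alpha\in\Br(F)$ be the image of $X_F$ under the connecting map $H^1(F,A)\to H^2(F,\Gm)$. Then $\alpha$ is killed by $P(X)$. It is split by the field $F\otimes_KL$ whenever $X(L)\neq\emptyset$.

\begin{proposition}\label{brauer}
The index of $\alpha$ is equal to $I(X)$.
\end{proposition}

\begin{proof}
Keep the notation of Proposition \ref{model}. The index of $\alpha$ divides $m$ by part (ii) of that result. Conversely, let $F'/F$ be a separable extension of degree $r$ which splits $\alpha$. We must show that $m\mid r$.

The group $\mathscr{G}$ acts on $\mathscr{X}_{\Og_F}$ through $\mathscr{A}$. We say that an equivariant sheaf has \emph{weight one} if the subgroup $\Gm$ acts on it by scalar multiplication. Since $\alpha_{F'}=0$, the torsor $X_{F'}$ lifts to a $\mathscr{G}_{F'}$-torsor. This lift gives an equivariant line bundle of weight one on $X_{F'}$. Its direct image $W$ on $X_F$ is an equivariant vector bundle of weight one and rank $r$.

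The direct image of $W$ on $\mathscr{X}_{\Og_F}$ is the union of its equivariant coherent subsheaves, by \cite[Proposition 15.4]{LMB} applied to the Noetherian stack $[\mathscr{X}_{\Og_F}/\mathscr{G}]$. Choose one such subsheaf $\mathscr{W}$ with generic fibre $W$. It is torsion-free, and the local ring of $\mathscr{X}_{\Og_F}$ at the generic point of $V_\kappa$ is a discrete valuation ring. Hence $\mathscr{W}|_{V_\kappa}$ has generic rank $r$. Being equivariant on a homogeneous space, it is locally free. Its fibre at a point of $V(k)$ is therefore an $r$-dimensional representation of weight one of the stabiliser $\widetilde H$, which is the preimage of $H_\kappa$ in $\mathscr{G}_\kappa$.

The weight one part of the coordinate ring of $\widetilde H$ is a cocommutative coalgebra of dimension $m$. Representations of weight one are modules over its dual algebra $R$. The scheme $\Spec R$ parametrises the characters of $\widetilde H$ which are the identity on $\Gm$, that is, the splittings of the extension $\widetilde H\to H_\kappa$. Over any $\kappa$-algebra, such a splitting amounts to an extension of $\mathscr{A}_k/H$ by $\Gm$ whose pullback to $\mathscr{A}_k$ is $\mathscr{G}_\kappa$. So $\Spec R$ is the fibre of the dual isogeny $(\mathscr{A}_k/H)^\vee\to\mathscr{B}_k$ over the generic point. In particular, $R$ is a \emph{field} of degree $m$ over $\kappa$, and $m\mid r$.
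\end{proof}

\subsection{Kato's filtration}

In this subsection and the next, $k$ is algebraically closed and $p>0$. If $\mathrm{char}\,K=0$, we assume that $K$ contains a primitive $p$-th root of unity $\zeta$. We shall only use that $F\supseteq K$ is a complete discretely valued field with uniformiser $\pi$, whose residue field satisfies $[\kappa:\kappa^p]=p^g$ with $g\geq1$. Let $v$ be its normalised valuation and $\mathfrak{m}$ its maximal ideal.

If $\mathrm{char}\,K=p$, put $e':=\infty$ and $a*b:=a+b$. We let $[a,x)$ be the class of the Artin--Schreier cyclic algebra, which corresponds to the form $a\,dx/x$.

If $\mathrm{char}\,K=0$, put $z:=\zeta-1$ and $e':=v(z^p)$, and let $\{x,y\}$ be the class of the symbol algebra of degree $p$. For $v(a),v(b)>-e'$, we set
$$[a,x):=\{1+z^pa,x\},\qquad a*b:=a+b+z^pab.$$

In both cases $[a*b,x)=[a,x)+[b,x)$, and $[a,x)=0$ if $v(a)>0$. For $n<e'$, let $\Br_n\subseteq\Br(F)[p]$ be generated by the $[a,x)$ with $v(a)\geq-n$ and $x\in F^\times$. Thus $\Br_{-1}=0$.

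Consider the $\kappa$-vector space $\Omega:=\Omega^1_\kappa\oplus\kappa\dlog\pi$, which has dimension $g+1$. We define $\dlog\colon F^\times\to\Omega$ by sending $u\pi^i$, for a unit $u$, to $d\bar u/\bar u+i\dlog\pi$. This map kills $1+\mathfrak{m}$. We recall the following results; see \cite{Ka} and \cite[Sections 4 and 5]{BK}, and also \cite{To} for equal characteristic.

\begin{theorem}[Kato, Bloch--Kato]\label{kato}\leavevmode
\begin{itemize}
\item[(i)] For $0\leq n<e'$, there is a surjective homomorphism $\rho_n\colon\Omega\to\Br_n/\Br_{n-1}$ which sends $\bar a\dlog x$ to $[a\pi^{-n},x)$ for $a\in\Og_F$ and $x\in F^\times$.
\item[(ii)] Let $0<n<e'$. If $p\nmid n$, then $\rho_n$ is already surjective on $\Omega^1_\kappa$. If $p\mid n$, its kernel is $Z^1_\kappa\oplus\kappa^p\dlog\pi$, where $Z^1_\kappa$ denotes the closed forms.
\item[(iii)] Every element of $\Br_0$ has the form $\beta+[c,\pi)$, with $c\in\Og_F$ and $\beta\in\Br(\Og_F)\cong\Br(\kappa)$.
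\item[(iv)] In characteristic $p$, the group $\Br(F)[p]$ is the union of the $\Br_n$. In characteristic $0$, there is an isomorphism
$$\Br(F)[p]/\Br_{e'-1}\cong K_2(\kappa)/p\oplus\kappa^\times/\kappa^{\times p}$$
which sends $\{u,u'\}$ to $(\{\bar u,\bar u'\},1)$ and $\{u,\pi\}$ to $(0,\bar u)$, for units $u,u'$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{leading}
Let $\alpha\in\Br(F)[p]$ be split by $F\otimes_KL$ for some finite separable extension $L/K$. Then one of the following holds, where $0<n<e'$ and $f$ is a unit with $\bar f\notin\kappa^p$:
\begin{itemize}
\item[(a)] $\alpha=[c,\pi)$ with $c\in\Og_F$;
\item[(b)] $p\nmid n$, and $\alpha\in\Br_n$ has class $\rho_n(\omega)$ with $0\neq\omega\in\Omega^1_\kappa$;
\item[(c)] $p\mid n$, and $\alpha\equiv[f\pi^{-n},\pi)$ modulo $\Br_{n-1}$;
\item[(d)] $\mathrm{char}\,K=0$, and $\alpha\equiv\{f,\pi\}$ modulo $\Br_{e'-1}$.
\end{itemize}
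\end{lemma}

\begin{proof}
Enlarging $L$, we may assume that $p$ divides $e:=[L:K]$. Since $k$ is algebraically closed, $L$ has a uniformiser $\varpi$ such that $\pi/\varpi^e$ is congruent to $1$. The field $F':=F\otimes_KL$ has uniformiser $\varpi$ and residue field $\kappa$. In $F'$, the element $\pi$ is a $p$-th power times a principal unit.

Suppose that $\alpha\in\Br_0$, and write $\alpha=\beta+[c,\pi)$. The second term dies over $F'$ by Theorem \ref{kato}(i). As the residue field does not change, $\beta=0$, and we are in case (a).

Suppose that $\alpha\in\Br_n\setminus\Br_{n-1}$ with $0<n<e'$. If $p\nmid n$, we are in case (b). If $p\mid n$, write the class of $\alpha$ as $\rho_n(\omega+\bar f\dlog\pi)$ with $\omega\in\Omega^1_\kappa$. Over $F'$, the class of $\alpha$ in $\Br_{en}/\Br_{en-1}$ is $\rho_{en}(\omega)$. So $\omega$ is closed, and $\rho_n(\omega)=0$. It follows that $\bar f\notin\kappa^p$, and we are in case (c).

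Otherwise $\mathrm{char}\,K=0$ and $\alpha\notin\Br_{e'-1}$. The component of $\alpha$ in $K_2(\kappa)/p$ is unchanged by passing to $F'$, so it vanishes. This is case (d).
\end{proof}

\subsection{Sums of $g$ symbols}

By a \emph{frame} we mean a tuple $(y_0,\dots,y_g)$ in $F^\times$ such that the $\dlog y_r$ form a basis of $\Omega$. Multiplying the entries of a frame by principal units gives another frame. By Theorem \ref{kato}(i) and induction on $n$, every element of $\Br_n$ can be expanded in any given frame as
\begin{equation}\label{expand}
\sum_{r=0}^g[a_r,y_r),\qquad v(a_r)\geq-n.
\end{equation}
Expansions of this kind are used in \cite{PS}. We shall remove one of the $g+1$ terms by moving the frame.

\begin{lemma}\label{steinberg}
Let $v(a)>-e'$ and $v(\varepsilon)>0$, and suppose that $n:=-v(a\varepsilon)\geq0$. Then
$$[a,1+\varepsilon)\equiv-[a\varepsilon,a)\pmod{\Br_{n-1}}.$$
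\end{lemma}

\begin{proof}
In characteristic $p$, put $c:=a\varepsilon/(1+\varepsilon)$. Comparing differential forms gives $[a,1+\varepsilon)=[c,\varepsilon)$. Since $[c,c)=0$, this equals $-[c,a)+[c,1+\varepsilon)$.

In characteristic $0$, put $x:=z^pa$ and $c:=a\varepsilon/(1+x)$, so that $1+x(1+\varepsilon)=(1+x)(1+z^pc)$. The Steinberg relations $\{1+x(1+\varepsilon),-x(1+\varepsilon)\}=0$ and $\{1+x,-x\}=0$ give
$$[a,1+\varepsilon)=-[c,-z^pa(1+\varepsilon)).$$
In both cases the claim follows from Theorem \ref{kato}(i).
\end{proof}

\begin{lemma}\label{move}
Let $(y_r)$ be a frame, and let $\alpha=\sum_r[a_r,y_r)$ with all $v(a_r)>-e'$. Suppose that there are indices $i\neq j$ such that
$$v(a_i)<0,\qquad v(a_j)>v(a_i),\qquad \dlog a_i=\sum_r\lambda_r\dlog y_r\ \text{ with }\lambda_j\neq0.$$
Then $\alpha$ is a sum of $g$ classes of the form $[a,x)$.
\end{lemma}

\begin{proof}
If $v(a_j)>0$, the $j$-th term vanishes. Otherwise put $n:=-v(a_j)\geq0$. It suffices to find another expression for $\alpha$ which satisfies the same hypotheses and in which $v(a_j)$ is larger.

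Choose lifts $\tilde\lambda_r\in\Og_F$ of the $\lambda_r$, and put $\varepsilon:=-a_j/(a_i\tilde\lambda_j)\in\mathfrak{m}$. Define a new frame by $y_i':=y_i(1+\varepsilon)$ and $y'_r:=y_r$ for $r\neq i$. Then
$$\alpha=\sum_r[a_r,y'_r)-[a_i,1+\varepsilon).$$
By Lemma \ref{steinberg} and Theorem \ref{kato}(i),
$$-[a_i,1+\varepsilon)\equiv[a_i\varepsilon,a_i)\equiv\sum_r[c_r,y'_r)\pmod{\Br_{n-1}},\qquad c_r:=a_i\varepsilon\tilde\lambda_r.$$
Expanding the error by (\ref{expand}), we obtain $\alpha=\sum_r[a'_r,y'_r)$, where $a'_r=a_r*c_r*d_r$ and $v(d_r)>-n$. Since $c_j=-a_j$, we have $v(a'_j)>-n$. Moreover $v(a'_i-a_i)\geq-n>v(a_i)$, so neither $v(a_i)$ nor $\dlog a_i$ has changed.
\end{proof}

\begin{proposition}\label{symbols}
Let $\alpha$ be as in Lemma \ref{leading}. Then $\alpha$ is a sum of at most $g$ classes of cyclic algebras of degree $p$. In particular, its index divides $p^g$.
\end{proposition}

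\begin{proof}
Take a frame in which $y_0=\pi$ and $y_1,\dots,y_g$ lift a $p$-basis of $\kappa$. We go through the cases of Lemma \ref{leading}. Case (a) is clear.

In case (b), there is an expansion (\ref{expand}) with $v(a_0)>-n$ and $v(a_i)=-n$ for some $i\geq1$. The coefficient of $\dlog\pi$ in $\dlog a_i$ is $-n\neq0$. So Lemma \ref{move} applies with $j=0$.

In case (c), there is an expansion with $a_0\in f\pi^{-n}(1+\mathfrak{m})$ and $v(a_r)>-n$ for $r\geq1$. Here $\dlog a_0=d\bar f/\bar f$ is a non-zero element of $\Omega^1_\kappa$. So Lemma \ref{move} applies with $i=0$ and some $j\geq1$.

In case (d), we claim that for each $n$ with $-1\leq n<e'$ there are a frame and elements $a_r$ such that
$$\alpha\equiv\{y_1,y_0\}+\sum_{r\geq2}[a_r,y_r)\pmod{\Br_n}.$$
For $n=e'-1$, we choose the initial frame so that $y_1=f$. Suppose that the claim holds for some $n\geq0$. Write the error as $\sum_r[c_r,y_r)$ with $v(c_r)\geq-n$, and put $u_r:=1+z^pc_r$. Then
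$$\{y_1u_0,\,y_0u_1^{-1}\}=\{y_1,y_0\}+[c_0,y_0)+[c_1,y_1)-[c_0,u_1).$$
The last term lies in $\Br_{n-1}$, because $\dlog u_1=0$. Replacing $y_0$ by $y_0u_1^{-1}$, $y_1$ by $y_1u_0$, and $a_r$ by $a_r*c_r$ gives the claim for $n-1$. The case $n=-1$ is the assertion.
\end{proof}

We now return to our general assumptions on $K$.

\begin{theorem}\label{good}
Let $p>0$, let $A$ have good reduction, and let $X$ be a torsor whose class is killed by $p$. Then $X$ has a point over a separable totally ramified extension of degree dividing $p^g$.
\end{theorem}

\begin{proof}
By Proposition \ref{model}, it suffices to show that $I(X)\mid p^g$, and we may assume $k$ to be algebraically closed. The index is a power of $p$ and is unchanged by extensions of degree prime to $p$. So we may also assume that $\zeta\in K$ if $\mathrm{char}\,K=0$. Now apply Propositions \ref{brauer} and \ref{symbols}.
\end{proof}

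\section{Uniformisation}

\subsection{The lattice part of a torsor}\label{unif}

Let $A$ be arbitrary. We recall Raynaud's uniformisation (see \cite[Section 1]{BX}). There is a semiabelian variety
$$0\to T\to E\to C\to0$$
over $K$, where $T$ is a torus of dimension $t$ and $C$ is an Abelian variety of dimension $a=g-t$ with potentially good reduction. There is also a Galois lattice $\Lambda\subseteq E(K^{\mathrm{sep}})$ of rank $t$ such that $A(K^{\mathrm{sep}})=E(K^{\mathrm{sep}})/\Lambda$. If $A$ has semiabelian reduction, then $T$ is unramified and $C$ has good reduction. Over any finite extension where the latter two conditions hold, $E$ extends uniquely to an extension $\mathscr{E}$ of an Abelian scheme by a torus.

Let $E^0\subseteq E(K^{\mathrm{sep}})$ be the group of integral points of $\mathscr{E}$. The valuation identifies $E(K^{\mathrm{sep}})/E^0$ with $X_*(T)\otimes\Q$, and $\Lambda$ with a full lattice in this space. In particular, $\Lambda$ and $T$ have the same splitting field, and we have an exact sequence of Galois modules
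$$0\to E^0\to A(K^{\mathrm{sep}})\to\Sigma_A\to0,\qquad\Sigma_A:=\Lambda\otimes\Q/\Z.$$

Fix a prime $\ell$, possibly equal to $p$, and a torsor $X$ whose class $\xi$ is killed by $\ell$. Then there is a Galois-equivariant map $\mu\colon X(K^{\mathrm{sep}})\to A(K^{\mathrm{sep}})$ with $\mu(x+b)=\mu(x)+\ell b$. The set $\Sigma:=X(K^{\mathrm{sep}})/E^0$ is a torsor under $\Sigma_A$, and $\mu$ induces a map $\bar\mu\colon\Sigma\to\Sigma_A$. All fibres of $\bar\mu$ have $\ell^t$ elements. We put $\Sigma_0:=\bar\mu^{-1}(0)$.

Let $G$ be the image of $\Gamma_K$ in the group of affine transformations of $\Sigma$. This group is finite and preserves $\Sigma_0$, so its translations belong to $\Sigma_A[\ell]$. After an extension of degree prime to $\ell$, \emph{we may and shall assume that $G$ is an $\ell$-group}. We write $\bar\gamma\in\mathrm{GL}(\Lambda)$ for the linear part of $\gamma\in G$.

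If $y\in\Sigma$ is fixed by $\Gamma_L$, then the fibre $X_y$ of $X(K^{\mathrm{sep}})\to\Sigma$ is an $E^0$-torsor over $L$. It defines a class
$$\zeta_y\in H^1(L,E)$$
which maps to $\xi_L$. If $y\in\Sigma_0$, then $\mu$ maps $X_y$ to $E^0$, so that $\ell\zeta_y=0$.

We shall repeatedly use the polynomial congruence
\begin{equation}\label{norm}
1+x+\dots+x^{\ell^b-1}\equiv(x-1)^{\ell^b-1}\pmod\ell.
\end{equation}

\begin{lemma}\label{order}
If $\gamma\in G$ has order $\ell^n>1$, then $\ell^{n-1}\leq t$. In particular, $n\leq t$.
\end{lemma}

\begin{proof}
Let $\bar\gamma$ have order $\ell^s$. Choose $y\in\Sigma_0$ and put $c:=\gamma y-y\in\Sigma_A[\ell]$. By (\ref{norm}), $\gamma^{\ell^s}$ is the translation by $(\bar\gamma-1)^{\ell^s-1}c$. If this vanishes, then $n=s$, and $t\geq\ell^{s-1}(\ell-1)$ because $\bar\gamma$ has an eigenvalue of order $\ell^s$. Otherwise $n=s+1$, and $\bar\gamma$ has a Jordan block of size at least $\ell^s$ on $\Lambda/\ell\Lambda$.
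\end{proof}

\subsection{Corestriction}

In this subsection, $k$ is finite. By local duality \cite[Chapter I, Corollary 2.3]{ADT}, the group $H^1(L,T)$ is dual to $H^1(\Delta,X^*(T))$, where $\Delta$ is the image of $\Gamma_L$ in $\mathrm{GL}(X^*(T))$. Corestriction is dual to restriction. Call a finite separable extension $L'/L$ \emph{disjoint from $T$} if $\Gamma_{L'}$ also has image $\Delta$. For such an extension,
\begin{equation}\label{cor}
\cor\colon H^1(L',T)\to H^1(L,T)\quad\text{is bijective.}
\end{equation}

\begin{lemma}\label{corlem}
Suppose that the connecting map $\delta\colon C(L)\to H^1(L,T)$ is zero. Let $L'/L$ be disjoint from $T$ and of degree divisible by $\ell$. If $\zeta\in H^1(L,E)[\ell]$ has trivial image in $H^1(L',C)$, then $\zeta_{L'}=0$.
\end{lemma}

\begin{proof}
The class $\zeta_{L'}$ comes from some $r\in H^1(L',T)$. The image of $\cor(r)$ in $H^1(L,E)$ is $[L':L]\zeta=0$. Hence $\cor(r)=0$ by the hypothesis on $\delta$, and $r=0$ by (\ref{cor}).
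\end{proof}

\begin{lemma}\label{translation}
If $a=0$ and $G$ contains a non-trivial translation, then $\nu(\xi)\leq t$.
\end{lemma}

\begin{proof}
The translations form a normal subgroup of the $\ell$-group $G$. So $G$ contains a central translation, by some $\tau\in\Sigma_A$ of order $\ell$, and $\tau$ is Galois-invariant. Choose $y\in\Sigma$ such that
$$\bar\mu(y)+\tfrac{\ell(\ell-1)}2\,\tau=0.$$
Let $S\subseteq G$ be the stabiliser of $y$. Let $L'\supseteq L$ be the extensions of $K$ corresponding to $S$ and $S\times\langle\tau\rangle$, respectively. The orbit of $y$ lies in one fibre of $\bar\mu$, so $[L':K]$ divides $\ell^t$. Moreover, $L'/L$ is disjoint from $T$.

The corestriction to $L$ of the torsor $X_y$ is the contracted product of its conjugates $X_{y+i\tau}$, for $0\leq i<\ell$. Consider the map
$$(x_0,\dots,x_{\ell-1})\mapsto\mu(x_0)+\sum_i(x_i-x_0).$$
It is symmetric in its arguments and Galois-equivariant. By our choice of $y$, it identifies this contracted product with the trivial torsor $E^0$. As $E=T$, we conclude from (\ref{cor}) that $\zeta_y=0$ in $H^1(L',T)$.
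\end{proof}

\subsection{Semiabelian reduction}

\begin{proposition}\label{wild}
Let $\ell=p$, and suppose that $A$ has semiabelian reduction. Then $\nu(\xi)\leq g$ for all $\xi\in H^1(K,A)[p]$.
\end{proposition}

\begin{proof}
Let $y\in\Sigma_0$, and let $L$ correspond to its stabiliser, so that $[L:K]\mid p^t$. Let $\eta\in H^1(L,C)[p]$ be the image of $\zeta_y$. By Theorem \ref{good}, $\eta$ is killed by a separable totally ramified extension $L'/L$ of degree dividing $p^a$. If $k$ is algebraically closed, then $T$ is split, so $L'$ kills $\zeta_y$ as well.

Let $k$ be finite and $a\geq1$. We may assume that $p\mid[L':L]$. Since $T$ is unramified, $L'/L$ is disjoint from $T$. Torsors under tori over $\Og_L$ are trivial by Lang's theorem and Hensel's lemma, so $\mathscr{E}(\Og_L)\to C(L)$ is surjective. Hence $L'$ kills $\zeta_y$ by Lemma \ref{corlem}.

Let $k$ be finite and $a=0$. By Lemma \ref{translation}, we may assume that $G$ contains no non-trivial translation. The inertia group acts on $\Sigma$ by translations, so it acts trivially and $G$ is cyclic. By Lemma \ref{order}, the extension corresponding to the kernel of $\Gamma_K\to G$ has degree dividing $p^t$. It splits $T$, so it kills $\zeta_y$.
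\end{proof}

\section{Arbitrary reduction}

We keep the notation of Subsection \ref{unif}, and now take $\ell\neq p$. After an extension of degree prime to $\ell$, we may assume that $\Gamma_K$ acts on $T_\ell A$ through a pro-$\ell$ group. The same then holds for $\Lambda$, $T_\ell E$ and $T_\ell C$, and over all finite extensions.

\subsection{The Abelian part}

Assume that $a\geq1$, and let $L/K$ be finite and separable. Let $\sigma$ be an element of the inertia group of $L$ which topologically generates its maximal pro-$\ell$ quotient. Let $\chi$ be the characteristic polynomial of $\sigma$ on $V_\ell C$. It is a product of cyclotomic polynomials $\Phi_{\ell^j}$. As $\sigma$ preserves a symplectic form, the eigenvalues $1$ and $-1$ have even multiplicity.

\begin{lemma}\label{ramified}
Let $L'/L$ be totally ramified of degree $\ell^a$.
\begin{itemize}
\item[(i)] The extension $L'$ kills $H^1(L,C)[\ell]$, unless $\ell=2$ and $\chi\in\{\Phi_4,\Phi_8\}$.
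\item[(ii)] If $\ell=2$ and $T_L$ is unramified, then $L'$ kills $H^1(L,E)[2]$, unless
$$\chi\in\{\Phi_4,\ \Phi_8,\ \Phi_2^2,\ \Phi_2^2\Phi_4\}.$$
\end{itemize}
\end{lemma}

\begin{proof}
We treat both parts together, replacing $E$ by $C$ in part (i). Let $\sigma$ have order $\ell^s$ on $V_\ell C$. The model $\mathscr{E}$ exists over any totally ramified extension of degree $\ell^s$, so the minimal polynomial $q$ of $\sigma$ on $V_\ell E$ divides $x^{\ell^s}-1$.

Suppose that $a\geq s$ and $\deg q<\ell^a$. A class in $H^1(L,E)[\ell]$ comes from a cocycle $c$ with values in $E[\ell]$, whose restriction to the inertia group factors through the pro-$\ell$ quotient. By (\ref{norm}),
$$c(\sigma^{\ell^a})=(\sigma-1)^{\ell^a-1}c(\sigma)=0.$$
So $c$ is unramified over $L'$, and our class then comes from $H^1(\Og_{L'},\mathscr{E})$. This group vanishes by Lang's theorem.

It remains to see when these two inequalities can fail. Each $\Phi_{\ell^j}$ dividing $\chi$ contributes at least $\max(1,\frac12\deg\Phi_{\ell^j})$ to $a$. Taking $j=s$, we find that $a\geq s$ unless $\ell=2$ and $\chi\in\{\Phi_4,\Phi_8\}$. If $a\geq s$ but $\deg q\geq\ell^a$, then $a=s$ and $q=x^{\ell^s}-1$. In part (i), this would force $s+1$ distinct factors to divide $\chi$, which is impossible. In part (ii), each of $\Phi_2,\dots,\Phi_{2^s}$ divides $\chi$ and contributes exactly $1$ to $a$. So $\chi$ is $\Phi_2^2$ or $\Phi_2^2\Phi_4$.
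\end{proof}

\begin{lemma}\label{exceptional}
Let $\ell=2$, and put $M:=H^1(L,C)[2^\infty]$. Suppose that $\chi$ is one of the four polynomials in Lemma \ref{ramified}(ii). If $k$ is algebraically closed, then $M=0$. If $k$ is finite, the following hold:
\begin{itemize}
\item[(i)] If $\chi\in\{\Phi_4,\Phi_8\}$, then $|M|\leq2$, and the unramified quadratic extension kills $M$.
\item[(ii)] If $\chi=\Phi_2^2$, then $|M|\leq2$ or the unramified quadratic extension kills $M$.
\item[(iii)] If $\chi=\Phi_2^2\Phi_4$, then the unramified quartic extension kills $M$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\sigma-1$ is surjective on $C[2^\infty]$, and its kernel $\Psi$ has order $\chi(1)$. By inflation-restriction, $M$ is a quotient of $H^1(k_L,\Psi)$, where $k_L$ is the residue field of $L$. This settles the algebraically closed case.

For finite $k$, we have $H^1(k_L,\Psi)=\Psi/(\varphi-1)\Psi$, where $\varphi$ is the Frobenius. Restriction to the unramified extension of degree $f$ is induced by $1+\varphi+\dots+\varphi^{f-1}$. In (i), we have $|\Psi|=2$. In (ii), we have $\Psi=C[2]$, and the two alternatives hold when $\varphi$ acts non-trivially or trivially, respectively.

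In (iii), $\Psi$ has order $8$, and it is killed by $4$ because $1+\sigma+\sigma^2+\sigma^3=0$. So $|2\Psi|\leq2$, and $2(\varphi-1)$ kills $\Psi$. Since $\varphi$ acts through a $2$-group, the ideal $(2,\varphi-1)^3$ kills $\Psi$ too. Modulo this ideal, $1+\varphi+\varphi^2+\varphi^3$ is congruent to $4+2(\varphi-1)$, so it acts as zero.
\end{proof}

\begin{proposition}\label{abelian}
Let $\zeta\in H^1(L,E)[\ell]$. Suppose that $T_L$ is split, or that $\ell=2$, $k$ is finite, and $T_L$ is split by a quadratic extension $L_1$. Then $\nu(\zeta)\leq a$.
\end{proposition}

\begin{proof}
Let $\eta\in H^1(L,C)$ be the image of $\zeta$. Any extension which splits $T$ and kills $\eta$ also kills $\zeta$. So the split case follows from Lemmas \ref{ramified}(i) and \ref{exceptional}. In the second situation, we distinguish several cases.
\begin{itemize}
\item If $L_1$ is ramified and $\chi\notin\{\Phi_4,\Phi_8\}$, apply Lemma \ref{ramified}(i) to an extension $L'$ containing $L_1$.
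\item If $L_1$ is unramified and $\chi$ is not one of the four exceptions, apply Lemma \ref{ramified}(ii).
\item If $\chi=\Phi_8$, then $a=2$. Use the compositum of $L_1$ and the unramified quadratic extension.
\item If $\chi=\Phi_2^2\Phi_4$ and $L_1$ is unramified, then $a=2$. Use the unramified quartic extension.
\end{itemize}
There remain the case $\chi=\Phi_4$, and the case $\chi=\Phi_2^2$ with $L_1$ unramified. Here $C$ is an elliptic curve, and we may assume that $\eta_{L_1}\neq0$. By Lemma \ref{exceptional}, $H^1(L,C)[2^\infty]$ has order $2$ and is generated by $\eta$. Hence $H^1(L,C)\to H^1(L_1,C)$ is injective.

By Tate duality \cite[Chapter I, Section 3]{ADT}, the norm map $C(L_1)\to C(L)$ is therefore surjective. Since $H^1(L_1,T)=0$, the connecting map $\delta\colon C(L)\to H^1(L,T)$ vanishes. By Lemmas \ref{ramified}(i) and \ref{exceptional}(i), some quadratic extension $L'$ kills $\eta$. It differs from $L_1$, so it is disjoint from $T$. By Lemma \ref{corlem}, it kills $\zeta$.
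\end{proof}

\subsection{The lattice part}

Now let $\sigma\in G$ generate the image of the inertia group of $K$, and let $\varphi\in G$ be the image of a Frobenius element. We put $\varphi=1$ if $k$ is algebraically closed. Then $\langle\sigma\rangle$ is normal and
$$G=\langle\sigma\rangle\langle\varphi\rangle=\langle\sigma\rangle\langle\sigma\varphi\rangle.$$

\begin{lemma}\label{size}
Either $|G|\leq\ell^t$, or else $k$ is finite, $\ell=2$, $1\leq t\leq5$, and $|G|=2^{t+1}$.
\end{lemma}

\begin{proof}
We may assume that $t\geq1$. By Lemma \ref{order}, the claim holds if $k$ is algebraically closed, and in general $|G|\leq\ell^{2n}$ with $n:=1+\lfloor\log_\ell t\rfloor$.

Let $\ell$ be odd. Then $2n\leq t$ unless $t=1$ or $\ell=t=3$. If $t=1$, then $G$ consists of translations and $|G|\leq\ell$. If $\ell=t=3$, then $G$ has at most $3$ linear parts. Being metacyclic, it contains at most $9$ translations. So $|G|\leq27$.

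Let $\ell=2$. Then $2n\leq t$ for $t\geq6$, and $2n=t+1$ for $t=1,3,5$. Suppose that $t\in\{2,4\}$ and $|G|>2^{t+1}=2t^2$. Then $\sigma$, $\varphi$ and $\sigma\varphi$ all have order $2t$.

An element $\gamma$ of order $2t$ acts on $\Lambda/2\Lambda$ by a single Jordan block. If $\bar\gamma$ has order $t$, this was seen in the proof of Lemma \ref{order}. If $\bar\gamma$ has order $2t$, it holds because $\Lambda\otimes\Z_2$ is free of rank one over $\Z_2[x]/(x^t+1)$. Now choose a basis of $\Lambda/2\Lambda$ in which $G$ acts by upper unitriangular matrices. The entry in position $(1,2)$ is a homomorphism $G\to\mathbf{F}_2$. It takes the value $1$ on each of $\sigma$, $\varphi$ and $\sigma\varphi$, which is absurd.
\end{proof}

\begin{proposition}\label{tame}
For $\ell\neq p$ and arbitrary $A$, we have $\nu(\xi)\leq g$ for all $\xi\in H^1(K,A)[\ell]$.
\end{proposition}

\begin{proof}
Choose $y\in\Sigma_0$. Suppose first that $|G|\leq\ell^t$, and let $L$ correspond to the kernel of $\Gamma_K\to G$. Then $T_L$ is split and $\ell\zeta_y=0$. If $a=0$, then $\zeta_y=0$. Otherwise, $\nu(\zeta_y)\leq a$ by Proposition \ref{abelian}. In both cases $\nu(\xi)\leq t+a$.

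By Lemma \ref{size}, we may now assume that $k$ is finite, $\ell=2$, $t\leq5$, and $|G|=2^{t+1}$. As $|\Sigma_0|=2^t$, the point $y$ is fixed by a subgroup of $G$ of order $2$. The corresponding extension $L$ has degree $2^t$, and $T_L$ is split by a quadratic extension. If $a\geq1$, we conclude by Proposition \ref{abelian}.

Finally, let $a=0$. By Lemma \ref{translation}, we may assume that $G$ embeds into $\mathrm{GL}(\Lambda)$. Then $t\neq1$. If $t=3$, the elements $\sigma$ and $\varphi$ have order $4$ and generate subgroups with trivial intersection. But $\sigma$ decomposes $\Lambda\otimes\Q$ into a plane and a line, both preserved by $\varphi$. So $\sigma^2$ and $\varphi^2$ both act as $-1$ on the plane and as $1$ on the line, a contradiction.

If $t=2$, one of $\sigma,\varphi$ has order $4$; call it $\gamma$. If $t\in\{4,5\}$, one of them, say $\gamma_1$, has order $8$, and we put $\gamma:=\gamma_1^2$. In each case $\gamma$ has order $4$. The characteristic polynomial of $\bar\gamma$ is a power of $x^2+1$, multiplied by $x-1$ if $t=5$.

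We claim that $\gamma$ has a fixed point $y'\in\Sigma$. This amounts to $\gamma y-y$ having trivial image in $Q:=\Sigma_A/(\bar\gamma-1)\Sigma_A$. For $t\neq5$, we have $Q=0$. For $t=5$, the element $\bar\gamma_1$ acts on $Q$ as $\pm1$. Since $\gamma y-y=(1+\bar\gamma_1)(\gamma_1y-y)$ and $\gamma_1y-y$ is killed by $2$, the claim follows.

Let $L$ correspond to $\langle\gamma\rangle$, so that $[L:K]=2^{t-1}$. On the kernel of $1+\gamma+\gamma^2+\gamma^3$ in $X^*(T)$, we have $2=(1-\gamma)(1+\gamma)$. Hence $H^1(\langle\gamma\rangle,X^*(T))$ is killed by $2$, and so is its dual $H^1(L,T)$. The splitting field of $T_L$ is cyclic over $L$, whereas $L$ has three quadratic extensions. One of these is therefore disjoint from $T$, and it kills $\zeta_{y'}$ by Lemma \ref{corlem}. Thus $\nu(\xi)\leq t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{final}

Let $\xi$ be the class of $X$. Fix a prime $\ell$, and let $\ell^n$ be the order of the $\ell$-primary component $\xi_\ell$. By a Sylow argument, a class of order prime to $\ell$ is killed by an extension of degree prime to $\ell$. So the $\ell$-adic valuation of $I(X)$ is at most $\nu(\xi_\ell)$, and we may assume that $n\geq1$.

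Suppose that $\ell\neq p$, or that $A$ has semiabelian reduction. By Proposition \ref{tame} or \ref{wild}, the class $\ell^{n-1}\xi_\ell$ is killed by a separable extension whose degree has $\ell$-adic valuation at most $g$. Over this extension, $\xi_\ell$ has order at most $\ell^{n-1}$. By induction, $\nu(\xi_\ell)\leq ng$.

Now let $\ell=p$, and let $A$ be arbitrary. Let $J$ be the inertia group of $K$, and let $J_0\subseteq J$ be the subgroup of elements acting unipotently on a Tate module at a prime different from $p$. By \cite[Expos\'e IX]{SGA7}, $J_0$ is open in $J$ and normal in $\Gamma_K$, and $A$ has semiabelian reduction over every finite separable extension whose inertia group lies in $J_0$. The $p$-part of $[J:J_0]$ is $w(A)$.

Consider the closed subgroup of $\Gamma_K$ generated by $J_0$ and, if $k$ is finite, by a Frobenius element. It has index $[J:J_0]$ and meets $J$ in $J_0$. Applying the previous case over its fixed field, we find that the $p$-part of $I(X)$ divides $w(A)p^{ng}$. \qed

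\section{Examples}\label{examples}

The examples of index $P(X)^g$ in \cite{Ge} and \cite[Section 3]{ClII} have toric reduction. We close by checking that the bound is sharp for good reduction as well.

\begin{proposition}
For every prime $p$ and all $g,r\geq1$, there are local fields of residue characteristic $p$, both of mixed and of equal characteristic, over which some $g$-dimensional Abelian variety with good reduction has a torsor of period $p^r$ and index $p^{rg}$.
\end{proposition}

\begin{proof}
Take an ordinary elliptic curve with a rational point of order $p^r$ over a finite field $k$. Let $K$ be $k((u))$, or a finite extension of $W(k)[1/p]$ with residue field $k$ and degree at least $g$ over $\Q_p$. Let $A$ be the $g$-th power of the constant curve or of the canonical lift, respectively. Then $A(K)$ contains a subgroup $N\cong(\Z/p^r\Z)^g$ on which the reduction map is injective.

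By local class field theory, there is a homomorphism $h\colon\Gamma_K\to N$ which is surjective on the inertia group. Let $X$ be the torsor defined by $h$. A coboundary with values in $A(K^{\mathrm{sep}})$ reduces to zero on inertia groups. So if $X(L)\neq\emptyset$ for a finite separable extension $L$, then $h$ vanishes on the inertia group of $L$, and $p^{rg}$ divides $[L:K]$. Since $h$ itself is killed by an extension of degree $p^{rg}$, Proposition \ref{model} gives $I(X)=p^{rg}$. The same observation, applied to $p^{r-1}h$, shows that $P(X)=p^r$.
\end{proof}

\end{document}
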